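\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=400pt,textheight=580pt]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\Pm}{\mathcal{P}_m}
\newcommand{\pD}{\partial D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The critical set near the boundary]{A short proof of the critical set estimate \\ for harmonic functions near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

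\begin{abstract}
Kenig and Zhao bounded, in terms of the frequency, the $(d-2)$-dimensional measure of the critical set of a harmonic function that vanishes on an open piece of a $C^{1,\alpha}$ boundary. We give a short, self-contained proof of their theorem. To each critical point we attach a two-plane, in whose directions other critical points can occur at only boundedly many dyadic distances. The estimate then follows by counting. The same proof gives the Minkowski bound and applies to $C^1$-Dini domains.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the size of the critical set
\[ \Ct(u):=\{X\in\overline D:\nabla u(X)=0\} \]
of a harmonic function $u$ in a domain $D\subset\RR^d$, $d\ge2$, near a part of $\pD$ on which $u$ vanishes. Our aim is an elementary proof of the main theorem of Kenig and Zhao \cite{KZ}.

In the interior, the $(d-2)$-dimensional measure of singular and critical sets was estimated in \cite{HHL,HHHN} for equations with smooth coefficients. Naber and Valtorta \cite{NV}, following \cite{CNV}, obtained Minkowski bounds for Lipschitz coefficients. Huang and Jiang \cite{HJ} treated H\"older coefficients under a doubling assumption. For harmonic functions the sharp dependence on the frequency is now known \cite{FGJW} (see also \cite{SZ}), by a method that relies on analyticity. At the boundary, Kenig and Zhao first estimated the singular set $\Ct(u)\cap\{u=0\}$ in Dini domains \cite{KZ-sing}. They then proved the $C^{1,\alpha}$ case of the following theorem \cite[Theorem 1.1]{KZ}. The Dini case is due to Jiang and Wang \cite{JW}; see \cite{WZ} for related results on singular sets.

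\begin{theorem}\label{thm:main}
Let $D\subset\RR^d$ be a $C^{1,\alpha}$ domain with constant $C_\alpha$, or more generally a Dini domain with parameter $\theta$, with $0\in\pD$ and graphical in $B_{2R}(0)$. Suppose that $u$ is harmonic in $D\cap B_{2R}(0)$, vanishes on $\pD\cap B_{2R}(0)$, and has frequency $N(0,2R)\le\Lambda$. Then
\[ \mathcal H^{d-2}\big(\Ct(u)\cap B_R(0)\big)\le C, \]
and for $0<r\le R$,
\[ \big|\{X\in\RR^d:\dist(X,\Ct(u)\cap B_R(0))<r\}\big|\le Cr^2. \]
The constant $C$ depends only on $d,R,\Lambda$ and on $\alpha,C_\alpha$ (respectively $\theta$).
\end{theorem}

\begin{remark}
\begin{itemize}
\item The terms are defined in Section \ref{sec:prelim}. Being graphical in $B_{2R}(0)$ is a weaker form of the standing convention of \cite[Section 2]{KZ}, where $D$ is graphical in $B_{5R}(0)$ and $\theta(8R)<1/72$. Some convention of this kind is needed: if two components of $D\cap B_{2R}(0)$ meet $B_R(0)$, then $u$ may vanish identically on one of them. Remark \ref{rm:general} covers every $R$ for which $D\cap B_{2R}(0)$ is connected.
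\item As in \cite{KZ}, compactness is used, and the dependence of $C$ on $\Lambda$ is not explicit.
\end{itemize}
\end{remark}

The proof in \cite{KZ} flattens the boundary, reflects $u$, verifies a doubling condition by means of a normalized frequency function, and then applies the main theorem of \cite{HJ}. That theorem rests on almost monotonicity of the doubling index, quantitative uniqueness of tangent maps, cone splitting, and an inductive covering argument. The proof in \cite{JW} has the same architecture. We use none of these papers' results. Apart from textbook facts, our only input is the classical $C^1$ estimate up to the boundary.

The idea is as follows. Seen from a point $X$, at all but boundedly many dyadic scales, $u$ is close to one of at most $2m$ homogeneous harmonic polynomials, where $m$ does not depend on the accuracy. The critical sets of these polynomials are cones of codimension at least two, so a \emph{single} two-plane $\Pi$ meets all of them only at the origin. Hence critical points in directions close to $\Pi$ occur at only boundedly many dyadic distances from $X$. Finitely many planes serve for all $X$. Finally, a set in which each point sees the others at boundedly many dyadic distances has bounded cardinality. So, among the $r$-separated critical points that use the plane $\Pi$, only boundedly many lie in a thin tube parallel to $\Pi$, and there are about $r^{2-d}$ tubes. No comparison is needed between the polynomials at different points. This is why cone splitting and the induction on the frequency disappear.

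Several ingredients have earlier sources. The doubling property in Section \ref{sec:doubling} is due to Adolfsson and Escauriaza \cite{AE}, and we prove it by the star-shapedness argument of Kukavica and Nystr\"om \cite{KN}. Lemma \ref{lm:sequence} in Section \ref{sec:approx} is a discrete form of the quantitative uniqueness of tangent maps in \cite{NV,HJ}. Following a projection onto spherical harmonics from one scale to the next, as we do there, is the method of Lin and Shen \cite{LS}, also used in \cite{JW}. Two-planes transversal to the critical cone of a harmonic polynomial appear in \cite{HHL,HHHN}. Cone conditions that fail at boundedly many scales were studied by Martikainen and Orponen \cite{MO} in quantitative rectifiability. What we have not found elsewhere is the choice of one plane for all scales at a point, and the resulting count. These are carried out in Sections \ref{sec:planes} and \ref{sec:proof}.

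\section{Preliminaries}\label{sec:prelim}

\begin{defn}
Let $\theta:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\int_0^1\theta(r)\,\frac{dr}r<\infty$. We call $D$ a \emph{Dini domain} with parameter $\theta$ if each boundary point is the center of a ball $B$ such that, in suitable orthonormal coordinates $X=(x,x_d)$,
\[ D\cap B=\{x_d>\varphi(x)\}\cap B,\qquad |\nabla\varphi(x)-\nabla\varphi(y)|\le\theta(|x-y|). \]
The case $\theta(r)=C_\alpha r^\alpha$ is that of a \emph{$C^{1,\alpha}$ domain} with constant $C_\alpha$. We say that $D$ is \emph{graphical} in a given ball $B$ if such a representation holds in $B$, with $|\nabla\varphi|\le1/4$.
\end{defn}

We extend $u$ by zero outside $D$. The frequency function is
\[ N(p,r):=\frac{r\int_{B_r(p)}|\nabla u|^2}{\int_{\partial B_r(p)}u^2}. \]
The hypothesis $N(0,2R)\le\Lambda$ is understood to include that $u\not\equiv0$ has finite energy; its values on $\partial B_{2R}(0)$ are taken in the sense of traces.

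From now on $u$ and $D$ are as in Theorem \ref{thm:main}, and by scaling $R=1$. We write $B_r=B_r(0)$. Unless stated otherwise, constants $C,c>0$ depend only on $d,\theta,\Lambda$. Let $\|\cdot\|$ be the $L^2$ norm on the unit sphere $\Sp$ with its normalized measure, and put
\[ h(p,r):=\|u(p+r\,\cdot)\|,\qquad I(p,r):=\int_{B_r(p)}u^2 . \]
Since $u^2$ is subharmonic in $B_2$, the function $h(p,\cdot)$ is nondecreasing, and for $B_r(p)\subset B_2$,
\begin{equation}\label{eq:sub}
\sup_{B_{3r/4}(p)}u^2\le Cr^{-d}I(p,r)\le Ch(p,r)^2 .
\end{equation}

We use the following classical estimate. See \cite[Corollary 8.36]{GT} for $C^{1,\alpha}$ domains, and \cite{Wid,DEK} for Dini domains.

\begin{theorem}\label{thm:C1}
There is a nondecreasing function $\omega$ with $\omega(0+)=0$, depending only on $d$ and $\theta$, such that the following holds. If $q\in\pD$ and $B_{4r}(q)\subset B_2$, then $u$ is $C^1$ in $\overline D\cap B_{2r}(q)$, and for $X,Y$ in this set
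\[ r|\nabla u(X)|\le Ch(q,4r),\qquad r|\nabla u(X)-\nabla u(Y)|\le\omega\Big(\frac{|X-Y|}r\Big)h(q,4r). \]
\end{theorem}

Let $\pi_k$ be the orthogonal projection of $L^2(\Sp)$ onto the spherical harmonics of degree $k$, which we identify with homogeneous harmonic polynomials. Set
\[ T:=\sum_{k\ge0}2^{-k}\pi_k . \]
Thus $Tf=w(\cdot/2)|_{\Sp}$, where $w$ is the harmonic extension of $f$ to $B_1$. We denote by $\Pm$ the compact set of homogeneous harmonic polynomials $P$ with $\|P\|=1$ and $1\le\deg P\le m$. For $f\ne0$ we write $\hat f=f/\|f\|$. The triangle inequality gives
\begin{equation}\label{eq:hat}
\|\hat f-\hat g\|\le 2\|f-g\|/\|f\|.
\end{equation}

\begin{defn}
The \emph{scale} $j(X,Y)$ of two distinct points is the integer $j$ for which $2^{-j-3}<|X-Y|\le2^{-j-2}$.
\end{defn}

\section{Frequency function and the doubling property}\label{sec:doubling}

We first note that a frequency bound prevents $u$ from being almost constant on a ball of definite size.

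\begin{lemma}\label{lm:osc}
Let $q\in\pD$, $B_r(q)\subset B_2$ and $N(q,r)\le\Lambda'$. If $B\subset D\cap B_r(q)$ is a ball of radius at least $\rho r$, then $\osc_Bu\ge c(d,\Lambda',\rho)\,h(q,r)$.
\end{lemma}

\begin{proof}
Normalize so that $q=0$, $r=1$ and $h(q,r)=1$. For any $\frac14$-Lipschitz function $\varphi$ with $\varphi(0)=0$, the set $\Omega_\varphi=\{x_d>\varphi(x)\}\cap B_1$ is connected. In fact it is star-shaped about $e_d/2$, because $\varphi(tx)\le t\varphi(x)+(1-t)/2$ for $|x|<1$ and $0\le t\le1$.

If the lemma fails, there are such functions $\varphi_i$, normalized solutions $u_i$, and balls $B_\rho(Y_i)\subset\Omega_{\varphi_i}$ on which the oscillation of $u_i$ tends to zero. The $u_i$ are bounded in $H^1(B_1)$. Along a subsequence, $\varphi_i\to\varphi$ uniformly, $Y_i\to Y$, and $u_i\to v$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$ and $L^2(\Sp)$. The limit $v$ is harmonic in $\Omega_\varphi$ and constant on $B_\rho(Y)$, so it is constant on $\Omega_\varphi$. It also vanishes a.e.\ outside $\Omega_\varphi$. Hence $\nabla v=0$ a.e.\ in $B_1$, and $v\equiv0$. This contradicts $\|v\|=1$.
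\end{proof}

\begin{lemma}\label{lm:doubling}
There is $r_0\in(0,1/64]$, depending only on $\theta$, such that for $q\in\pD\cap B_{3/2}$ and $0<r\le r_0$,
\[ h(q,4r)\le Ch(q,r)\qquad\text{and}\qquad N(q,r)\le C. \]
\end{lemma}

\begin{proof}
Fix $s_0\le1/8$ with $\theta(4s_0)\le1/16$, and set
\[ s_j=2^{-j}s_0,\qquad\theta_j=\theta(4s_j),\qquad p_j=q+4s_j\theta_je_d. \]
Write $q=(y,\varphi(y))$. If $X=(x,\varphi(x))\in B_{4s_j}(q)$, then
\[ (X-p_j)\cdot(\nabla\varphi(x),-1)=4s_j\theta_j+\varphi(y)-\varphi(x)-\nabla\varphi(x)\cdot(y-x)\ge0. \]
So $(X-p_j)\cdot n\ge0$ on $\pD\cap B_{2s_j}(p_j)$, where $n$ is the outer normal.

We recall why this yields convexity. For $s\le 2s_j$ let $H(s)=\int_{\partial B_s(p_j)}u^2$, which is positive by Lemma \ref{lm:osc} and \eqref{eq:sub}, and let $E(s)=\int_{B_s(p_j)}|\nabla u|^2=\int_{\partial B_s(p_j)}u\,\partial_\rho u$. Then $sH'=(d-1)H+2sE$, and the Rellich identity reads
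\[ sE'=(d-2)E+2s\int_{\partial B_s(p_j)}(\partial_\rho u)^2+\int_{\pD\cap B_s(p_j)}|\nabla u|^2\,(X-p_j)\cdot n. \]
The last term is nonnegative, so by the Cauchy--Schwarz inequality $sE/H$ is nondecreasing. That is, $\log H$ is convex in $\log s$. Since $I(p_j,s)=s\int_0^1H(ts)\,dt$, H\"older's inequality shows that
\[ F_j(a):=\log I(p_j,2^as_j)\quad\text{is convex for }a\le1. \]

Put $\beta_j=F_j(1)-F_j(0)$ and $a_j=16\theta_j\le1$. As $|p_{j+1}-p_j|\le4s_j\theta_j$, we have
\[ B_{s_j}(p_{j+1})\subset B_{2^{a_j}s_j}(p_j),\qquad B_{s_j/2}(p_{j+1})\supset B_{2^{-1-a_j}s_j}(p_j). \]
Therefore, by convexity,
\[ \beta_{j+1}\le F_j(a_j)-F_j(-1-a_j)\le(1+2a_j)\beta_j. \]
The Dini condition gives $\sum a_j\le C$, so $\beta_j\le C\beta_0$. Next apply Lemma \ref{lm:osc} in $B_2$ to the ball $B_{s_0/4}(p_0+s_0e_d/2)\subset D$. Together with \eqref{eq:sub}, it gives $I(p_0,s_0)\ge ch(0,2)^2\ge cI(p_0,2s_0)$. Thus $\beta_j\le C$ for all $j$. Using convexity once more, and $|p_j-q|\le s_j/4$, we get
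\[ I(q,s_j)\le I(p_j,2s_j)\le e^{3\beta_j}I(p_j,s_j/4)\le CI(q,s_j/2). \]
Hence $I(q,8r)\le CI(q,r)$ for $r\le r_0:=s_0/8$. The first assertion now follows from \eqref{eq:sub}, and the second from the first and Theorem \ref{thm:C1}.
\end{proof}

\section{Approximation by homogeneous harmonic polynomials}\label{sec:approx}

\subsection{Approximate orbits of $T$}

Applying $T$ moves mass towards lower degrees. Consequently an approximate orbit of $T$ spends most of its time near boundedly many eigenvectors.

\begin{lemma}\label{lm:sequence}
Let $m\ge1$ be an integer and $0<\epsilon\le2^{-m-1}$. Let $f_0,f_1,\dots\in L^2(\Sp)$ be nonzero functions of mean zero such that
\[ \|Tf_j\|\ge2^{-m}\|f_j\|\quad\text{for all }j,\qquad \sum_je_j\le\epsilon^2,\quad\text{where }e_j:=\frac{\|f_{j+1}-Tf_j\|}{\|f_{j+1}\|}. \]
Then there are $P_1,\dots,P_m\in\Pm$ such that $\min_k\|\hat f_j-P_k\|\le4\epsilon$ for all but at most $6m/\epsilon^2$ indices $j$.
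\end{lemma}

\begin{proof}
Let $\tau=\epsilon^2\le4^{-m-1}$, and let $\sigma_k(f)=\sum_{i\le k}\|\pi_i\hat f\|^2\in[0,1]$. The operator $T$ multiplies the components of degree at most $k$ by at least $2^{-k}$, and the others by at most $2^{-k-1}$. So if $\sigma=\sigma_k(f)$, then
\[ \sigma_k(Tf)\ge\frac{4\sigma}{4\sigma+(1-\sigma)}\ge\sigma+\tfrac34\sigma(1-\sigma). \]
By \eqref{eq:hat}, $|\sigma_k(f_{j+1})-\sigma_k(Tf_j)|\le4e_j$. Hence
\begin{equation}\label{eq:mono}
\sigma_k(f_{j+1})\ge\sigma_k(f_j)+\tfrac34\sigma_k(f_j)\big(1-\sigma_k(f_j)\big)-4e_j .
\end{equation}
Summing in $j$ gives $\sum_j\sigma_k(f_j)(1-\sigma_k(f_j))\le3$. Thus, apart from at most $6m/\tau$ indices $j$, none of $\sigma_1(f_j),\dots,\sigma_m(f_j)$ lies in $[\tau,1-\tau]$.

Let $j$ be one of the remaining indices. From $4^{-m}\le\|T\hat f_j\|^2\le\sigma_m(f_j)+4^{-m-1}$ we get $\sigma_m(f_j)>\tau$, and so $\sigma_m(f_j)>1-\tau$. Since $\sigma_0(f_j)=0$, there is $k\in\{1,\dots,m\}$ with
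\[ \sigma_{k-1}(f_j)<\tau,\qquad\sigma_k(f_j)>1-\tau. \]
We then say that $j$ has type $k$. In this case $\|\hat f_j-\widehat{\pi_kf_j}\|\le2\sqrt{2\tau}$ by \eqref{eq:hat}.

Let $i$ be the first index of type $k$, and put $P_k=\widehat{\pi_kf_i}$. (If there is no such index, choose $P_k$ arbitrarily.) Suppose that $j$ also has type $k$. For $i\le l\le j$, \eqref{eq:mono} gives $\sigma_k(f_l)\ge1-5\tau$ and $\sigma_{k-1}(f_l)\le5\tau$, so that $\|\pi_kf_l\|\ge\|f_l\|/2$. For $i\le l<j$ we therefore have
\[ \|\pi_kf_{l+1}-2^{-k}\pi_kf_l\|\le e_l\|f_{l+1}\|\le2e_l\|\pi_kf_{l+1}\|. \]
By \eqref{eq:hat}, $\|\widehat{\pi_kf_{l+1}}-\widehat{\pi_kf_l}\|\le4e_l$. Summing in $l$, we obtain $\|\hat f_j-P_k\|\le2\sqrt{2\tau}+4\tau\le4\epsilon$.
\end{proof}

\subsection{Directions of critical points}

In the next statement it is essential that $m$ does not depend on $\eta$.

\begin{prop}\label{prop:directions}
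There is an integer $m=m(d,\theta,\Lambda)$ with the following property. For every $\eta>0$ there is $K=K(d,\theta,\Lambda,\eta)$ such that each $X\in\overline D\cap B_1$ admits polynomials $P_1,\dots,P_{2m}\in\Pm$ and a set $J_X$ of at most $K$ integers for which
\[ \min_{1\le i\le2m}\Big|\nabla P_i\Big(\frac{Y-X}{|Y-X|}\Big)\Big|\le\eta \]
whenever $Y\in\Ct(u)\cap B_1$, $Y\ne X$ and $j(X,Y)\notin J_X$.
\end{prop}

\begin{proof}
Let $\delta=\dist(X,\pD)<1$, let $q\in\pD$ be a point nearest to $X$, and write $r_j=2^{-j}$. We fix a small $\epsilon>0$ at the end; the constants $C,c$ do not depend on it. For a critical point $Y$ with $j(X,Y)=j$, put
\[ Z=(Y-X)/r_j,\qquad\text{so that}\quad\tfrac18<|Z|\le\tfrac14. \]
We apply Lemma \ref{lm:sequence} twice. In Steps 1 and 2 we check that $\|Tf_j\|\ge c\|f_j\|$, and $m$ is chosen so that $2^{-m}\le c$ in both cases.

\textbf{Step 1. Interior scales: $r_j\le\delta/2$.} For these $j$ let $f_j=u(X+r_j\,\cdot)-u(X)$ on $\Sp$. Then $f_j$ has mean zero and $f_{j+1}=Tf_j$. Let $i$ be the first of these indices, so that $\delta/4<r_i\le\delta/2$. Let $B_s(p)$ be $B_{2\delta}(q)$ if $2\delta\le r_0$, and $B_2$ otherwise. In both cases $B_\delta(X)\subset D\cap B_s(p)$ and $\delta\ge cs$. Also $N(p,s)\le C$, by Lemma \ref{lm:doubling} or by hypothesis. Now \eqref{eq:sub}, Lemma \ref{lm:osc} and the Poisson formula give
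\[ \|f_i\|\le Ch(p,s)\le C\osc_{B_{\delta/16}(X)}u\le C\|f_{i+1}\|. \]
Moreover $\|f_{j+1}\|^2=\langle f_j,T^2f_j\rangle\le\|f_j\|\|f_{j+2}\|$, so the ratio $\|f_{j+1}\|/\|f_j\|$ is nondecreasing. Thus $\|Tf_j\|\ge c\|f_j\|$ for all $j\ge i$.

Lemma \ref{lm:sequence} provides $m$ polynomials. If $j$ is not exceptional, then for one of them, say $P$, the harmonic function $(u(X+r_j\,\cdot)-u(X))/\|f_j\|-P$ has norm at most $4\epsilon$ on $\Sp$. Its gradient at $Z$ is $-\nabla P(Z)$, and hence
\begin{equation}\label{eq:int}
|\nabla P(Z)|\le C\epsilon.
\end{equation}

\textbf{Step 2. Boundary scales: $\delta/\epsilon\le r_j\le r_*$.} Put $\vartheta_j=2\theta(2r_j)$. By the Dini condition we can choose $r_*=r_*(\theta,\epsilon)\le r_0$ so that $\sum_{r_j\le r_*}\vartheta_j\le\epsilon^3$. We may assume that $\delta\le r_*$, since otherwise there are no boundary scales. Then $q\in B_{3/2}$. Let $\nu$ be the inner unit normal at $q$, and let $W^*=W-2(W\cdot\nu)\nu$. For all $j$ with $r_j\le r_*$ define
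\[ v_j(W)=\frac{u(q+r_jW)}{h(q,r_j)},\qquad V_j(W)=v_j(W)-v_j(W^*). \]
By Theorem \ref{thm:C1} and Lemma \ref{lm:doubling}, $v_j$ is $C$-Lipschitz in $B_2$. In this ball the rescaled boundary lies in the slab $|W\cdot\nu|\le\vartheta_j$; the function $v_j$ is harmonic above the slab and zero below it. It follows that, in $\overline{B_1}$:
\begin{itemize}
\item $|V_j(W)|\le C|W\cdot\nu|$, and $V_j$ is harmonic off the slab;
\item $V_j=v_j$ above the slab, and $|v_j|\le C\vartheta_j$ elsewhere.
\end{itemize}
Since $\|v_j\|=1$, we have $\frac12\le\|V_j\|\le2$ when $\epsilon$ is small.

Let $w_j$ be the harmonic extension of $V_j|_{\Sp}$ to $B_1$. It is odd under $W\mapsto W^*$, so the maximum principle in a half ball gives $|w_j(W)|\le C|W\cdot\nu|$. Thus $V_j-w_j$ is $O(\vartheta_j)$ in the slab, zero on $\Sp$, and harmonic elsewhere. By the maximum principle again,
\begin{equation}\label{eq:approx}
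|V_j-w_j|\le C\vartheta_j\quad\text{in }B_1.
\end{equation}

Now take $f_j(W)=u(q+r_jW)-u(q+r_jW^*)=h(q,r_j)V_j(W)$ on $\Sp$. These functions have mean zero, and
\[ f_{j+1}-Tf_j=h(q,r_j)\,(V_j-w_j)(\cdot/2). \]
By Lemma \ref{lm:doubling}, both $\|f_j\|$ and $\|f_{j+1}\|$ are comparable to $h(q,r_j)$. Hence \eqref{eq:approx} gives $\|f_{j+1}-Tf_j\|\le C\vartheta_j\|f_{j+1}\|$. For small $\epsilon$ this implies $\|Tf_j\|\ge c\|f_j\|$ and $\sum e_j\le C\epsilon^3\le\epsilon^2$.

Lemma \ref{lm:sequence} provides $m$ further polynomials. Let $j$ be a boundary scale that is not exceptional. For one of these polynomials, say $P$, we have $\big\|w_j/\|V_j\|-P\big\|\le4\epsilon$. By the Poisson formula and \eqref{eq:approx}, the function $g=v_j/\|V_j\|-P$ satisfies
\[ \Delta g=0\quad\text{and}\quad|g|\le C\epsilon\qquad\text{in }U:=B_{3/4}\cap\{W\cdot\nu>\epsilon\}. \]
The point $W_0=(Y-q)/r_j$ satisfies $|W_0-Z|\le\epsilon$ and $W_0\cdot\nu\ge-\epsilon$. So if $W_1=W_0+3\sqrt\epsilon\,\nu$, then $B_{\sqrt\epsilon}(W_1)\subset U$, and therefore $|\nabla g(W_1)|\le C\sqrt\epsilon$. On the other hand $\nabla u(Y)=0$, so Theorem \ref{thm:C1} and Lemma \ref{lm:doubling} give $|\nabla v_j(W_1)|\le C\omega(3\sqrt\epsilon)$. These two bounds control $|\nabla P(W_1)|$. Since $|W_1-Z|\le4\sqrt\epsilon$ and $\Pm$ is bounded in $C^2(B_1)$, we conclude that
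\begin{equation}\label{eq:bdry}
|\nabla P(Z)|\le C\big(\sqrt\epsilon+\omega(3\sqrt\epsilon)\big).
\end{equation}

\textbf{Step 3. Conclusion.} By homogeneity, $|\nabla P(Z/|Z|)|\le8^m|\nabla P(Z)|$. Fix $\epsilon$ so small that the right sides of \eqref{eq:int} and \eqref{eq:bdry} are at most $8^{-m}\eta$. (If a step is void, choose its polynomials arbitrarily.) Since $|X-Y|<2$, only scales with $r_j<16$ occur. Let $J_X$ consist of the exceptional indices from Steps 1 and 2, together with those $j$ for which $r_*<r_j<16$ or $\delta/2<r_j<\delta/\epsilon$. Their number is bounded in terms of $m$, $\epsilon$ and $r_*$.
\end{proof}

\section{Transversal planes and counting}\label{sec:planes}

The two lemmas of this section do not involve $u$ or $D$.

\begin{lemma}\label{lm:planes}
Given $m$, there are $\eta>0$ and finitely many two-dimensional subspaces $\Pi_1,\dots,\Pi_L$ of $\RR^d$ with the following property. For any $P_1,\dots,P_{2m}\in\Pm$ there is $l$ such that
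\begin{equation}\label{eq:transversal}
\min_i|\nabla P_i(e)|>\eta\qquad\text{for all }e\in\Sp\text{ with }\dist(e,\Pi_l)\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
We recall that $\{\nabla P=0\}$ is $\mathcal H^{d-1}$-null for $P\in\Pm$. Indeed, suppose $\nabla P(z)=0$, and take a multi-index $\gamma$ of least length with $\nabla^2\partial^\gamma P(z)\ne0$. Then $\nabla\partial^\gamma P(z)=0$. The matrix $\nabla^2\partial^\gamma P(z)$ is symmetric, nonzero and trace-free, so it has rank at least two. By the implicit function theorem, each of the finitely many sets $\{\nabla\partial^\gamma P=0,\ \operatorname{rank}\nabla^2\partial^\gamma P\ge2\}$ lies locally in a $(d-2)$-dimensional manifold.

Fix a tuple $(P_i)$ and let $\Gamma=\bigcup_i\{\nabla P_i=0\}$. This set is $\mathcal H^{d-1}$-null and invariant under multiplication by nonzero reals. Choose a vector $a\notin\Gamma\cup\{0\}$. The orthogonal projection of $\Gamma$ to $a^\perp$ has measure zero, so it misses some nonzero $b\in a^\perp$. The plane spanned by $a$ and $b$ then contains no nonzero point of $\Gamma$. By continuity, \eqref{eq:transversal} holds for this plane with some $\eta>0$. It continues to hold, with the same plane and the same $\eta$, for all tuples near $(P_i)$. Cover the compact set $(\Pm)^{2m}$ by finitely many such neighborhoods, and take the least $\eta$.
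\end{proof}

\begin{lemma}\label{lm:count}
Let $G\subset\RR^d$ be finite. Suppose that for each $X\in G$ the scale $j(X,Y)$ takes at most $K$ values as $Y$ ranges over $G\setminus\{X\}$. Then $\#G\le A^K$, where $A$ depends only on $d$.
\end{lemma}

\begin{proof}
We use induction on $K$. If $K=0$ then $\#G\le1$. Otherwise we may assume that $G$ has diameter $\ell>0$. Split $G$ into at most $A$ subsets of diameter at most $\ell/4$. Each $X\in G$ is at distance at least $\ell/2$ from some $Y\in G$, and the scale $j(X,Y)$ does not occur within the subset containing $X$. So each subset satisfies the hypothesis with $K-1$ in place of $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $m$ from Proposition \ref{prop:directions}, then $\eta$ and $\Pi_1,\dots,\Pi_L$ from Lemma \ref{lm:planes}, and then $K$ from Proposition \ref{prop:directions}. All of these depend only on $d,\theta,\Lambda$. Let $\Sigma=\Ct(u)\cap B_1$. To each $X\in\Sigma$ assign a plane $\Pi(X)\in\{\Pi_1,\dots,\Pi_L\}$ that satisfies \eqref{eq:transversal} for the polynomials attached to $X$. By Proposition \ref{prop:directions}, for distinct $X,Y\in\Sigma$,
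\begin{equation}\label{eq:cone}
\dist\big(Y-X,\Pi(X)\big)\le\eta|Y-X|\quad\Longrightarrow\quad j(X,Y)\in J_X.
\end{equation}

Let $0<r\le1$, and let $\Sigma_r$ be a maximal subset of $\Sigma$ whose points are at mutual distance at least $r$. Partition each $(d-2)$-dimensional space $\Pi_l^\perp$ into cubes of diameter at most $\eta r$, with at most $Cr^{2-d}$ of them meeting $B_1$. (For $d=2$ there is a single cube, the origin.) Put two points of $\Sigma_r$ in the same group if they are assigned the same plane $\Pi_l$ and their projections to $\Pi_l^\perp$ lie in the same cube. There are at most $CLr^{2-d}$ groups. Distinct points $X,Y$ of one group satisfy
\[ \dist\big(Y-X,\Pi(X)\big)\le\eta r\le\eta|Y-X|, \]
so $j(X,Y)\in J_X$ by \eqref{eq:cone}. By Lemma \ref{lm:count}, each group has at most $A^K$ points. Therefore
\[ \#\Sigma_r\le Cr^{2-d}. \]
The balls of radius $r$ centered on $\Sigma_r$ cover $\Sigma$, and letting $r\to0$ gives $\mathcal H^{d-2}(\Sigma)\le C$. The concentric balls of radius $2r$ cover the $r$-neighborhood of $\Sigma$, which therefore has volume at most $Cr^2$. \qed

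\begin{remark}\label{rm:general}
Suppose that $D$ is a Dini domain with $0\in\pD$, and that instead of being graphical in $B_{2R}(0)$ it only has $D\cap B_{2R}(0)$ connected. Then Theorem \ref{thm:main} still holds, with a constant that also depends on $D$. To see this, take $R=1$. By compactness, $D$ is graphical, with a common parameter, in all balls of some fixed radius centered on $\pD\cap\overline{B_{3/2}}$. Choose $4s_0$ below this radius in Lemma \ref{lm:doubling}. The only result for which a graph was used in a larger ball is Lemma \ref{lm:osc} in $B_2$. With the domain held fixed, its proof needs only that $D\cap B_2$ is connected and that $B_2\setminus D$ has positive measure.
\end{remark}

\end{document}
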